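\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{An elementary existence proof for multi-dimensional scalar balance laws with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gwiazda, \'Swierczewska-Gwiazda, Wittbold and Zimmermann on the existence of entropy weak solutions to scalar balance laws with a dissipative source and a flux discontinuous in both $x$ and $u$. Approximate solutions are obtained by monotone iteration from an implicit difference equation, with no smoothing of the data. Their strong convergence follows from one translation estimate. The proof uses neither measure-valued solutions nor any earlier result on conservation laws, and it does not need the growth condition on the flux assumed in the original theorem.
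\end{abstract}

\section{Introduction}

Let $\R_+=[0,\infty)$. We look for a function $u:\R_+\times\R^N\to\R$ which solves
\begin{align}
u_t+\div\Phi(x,u)&\ni f(t,x,u)&&\text{in }\R_+\times\R^N,\label{E1}\\
u(0,\cdot)&=u_0&&\text{in }\R^N,\label{E0}
\end{align}
for a flux of the form $\Phi(x,u)=A(\theta(x,u))$. The inner map $\theta$ is only measurable in $x$ and may be multi-valued in $u$. Our hypotheses are the following.
\begin{enumerate}
\item[(A1)] $A:\R\to\R^N$ is continuous. For a.a.\ $x$, the map $\theta(x,\cdot):\R\to2^\R\setminus\{\emptyset\}$ is a maximal monotone graph through the origin, and its inverse $\eta(x,\cdot)$ is a continuous function. The minimal selection $\theta^*(\cdot,l)$ is measurable for every $l\in\R$.
\item[(A2)] There are continuous functions $h_1,h_2$, with $h_1(u)\to\infty$ as $|u|\to\infty$, such that for a.a.\ $x$ the relation $\lambda\in\theta(x,u)$ implies $h_1(u)\le|\lambda|\le h_2(u)$.
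\item[(A3)] For a.a.\ $(t,x)$, the function $f(t,x,\cdot)$ is continuous, nonincreasing and zero at $0$. For every $u$, the function $f(\cdot,\cdot,u)$ is integrable on bounded subsets of $\R_+\times\R^N$.
\end{enumerate}

\begin{Rem}\label{rem:hyp}
These are hypotheses (H1), (H2) and (H4) of \cite{GSWZ}, except that $\theta^*(\cdot,l)\in L^1(\R^N)$ is required there. For large $|l|$ that requirement is incompatible with (A2), while its local version follows from (A1) and (A2). The remaining hypothesis (H3) of \cite{GSWZ} is the growth condition
\begin{equation}\label{H3}
|A(\lambda)|^p\le C_\infty|\eta(x,\lambda)|\quad\text{for }|x|>R_\infty,\qquad\text{with some }1\le p\le \tfrac{N}{N-1}.
\end{equation}
We do not assume it.
\end{Rem}

The substitution $u=\eta(x,g)$ turns \eqref{E1} into
\begin{equation}\label{Eg}
\eta(x,g)_t+\div A(g)=f(t,x,\eta(x,g)).
\end{equation}
Constants solve this equation when $f=0$, so the entropy conditions of Kru\v zkov \cite{Kr} can be imposed on $g$. Panov \cite{Pa09} took this route for single-valued $\theta$ and $f=0$, extending the adapted entropies of \cite{BJ,AP}. Carrillo \cite{Ca} and Bul\'\i\v cek et al.\ \cite{BGMS} used a similar substitution to remove jumps of the flux in $u$, and the two kinds of discontinuity were treated together in \cite{BGS13}.

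Existence for the full problem is due to Gwiazda, \'Swierczewska-Gwiazda, Wittbold and Zimmermann \cite{GSWZ}. They regularize $A$, $\theta$ and $f$, solve the regularized problem by Kru\v zkov's theorem, and convert its entropy inequalities into those for \eqref{Eg}. The limit is a measure-valued solution in the sense of DiPerna \cite{DP}. A contraction principle for such solutions, together with \eqref{H3} and a strictly dissipative perturbation of $f$, shows that it is a function. A comparison principle then allows the perturbation to be removed.

We write $\Pi=(0,\infty)\times\R^N$, $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$, $a^\pm=(\pm a)\vee0$ and $\sgn0=0$. The symbol $\D$ stands for smooth compactly supported functions, $\|\cdot\|_1$ for the norm of $L^1(\R^N)$, and convergence in $L^1_{loc}$ means convergence in $L^1$ of every bounded set. The notion of solution is that of \cite{GSWZ}.

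\begin{definition}\label{weak}
A function $u\in L^\infty(\Pi)\cap L^\infty(\R_+;L^1(\R^N))$ is an \emph{entropy weak solution} of \eqref{E1}--\eqref{E0} if $u=\eta(x,g)$ for some $g\in L^\infty(\Pi)$ such that, for all $k\in\R$ and all nonnegative $\psi\in\D(\R\times\R^N)$,
\begin{align}
\int_\Pi\Big\{(u-\eta(x,k))^+\psi_t+\chi_{\{g>k\}}\big[(A(g)-A(k))\cdot\nabla\psi+f(t,x,u)\psi\big]\Big\}&\nonumber\\
+\int_{\R^N}(u_0-\eta(x,k))^+\psi(0,\cdot)&\ge0,\label{ent+}\\
\int_\Pi\Big\{(\eta(x,k)-u)^+\psi_t+\chi_{\{g<k\}}\big[(A(k)-A(g))\cdot\nabla\psi-f(t,x,u)\psi\big]\Big\}&\nonumber\\
+\int_{\R^N}(\eta(x,k)-u_0)^+\psi(0,\cdot)&\ge0.\label{ent-}
\end{align}
\end{definition}

By Remark~\ref{rem:hyp}, the following statement contains the main theorem of \cite{GSWZ}.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)} and let $u_0\in L^1(\R^N)\cap L^\infty(\R^N)$. Then \eqref{E1}--\eqref{E0} has an entropy weak solution $u$, and this solution satisfies $\|u(t)\|_1\le\|u_0\|_1$ for a.a.\ $t>0$.
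\end{theorem}

We replace the derivatives in \eqref{Eg} by monotone differences of step $h$, keep $(t,x)$ as continuous variables, and add a small absorption term. The resulting equation is solved by an increasing iteration, which also orders the solutions belonging to different absorptions. So no regularization and no comparison principle are needed.

The main point is strong convergence as $h\to0$. A spatial translate of a solution solves an equation with a different $\eta$, and the discrepancy stands under the time derivative. We therefore also shift time, and average over that shift. The derivative then falls on the averaging kernel, and the discrepancy becomes small once the spatial shift is small enough. This gives compactness directly, and replaces the whole theory of measure-valued solutions. Finally, we choose an absorption that dominates $|A|$. The flux is then integrable, which makes \eqref{H3} unnecessary. Apart from pointwise inequalities, the proof uses only basic integration theory, the continuity of translations in $L^1$, and weak$^*$ compactness in $L^\infty$.

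Several ingredients are borrowed. The two-parameter absorption and its removal by monotone limits are used in \cite{GSWZ} and go back to Ammar and Wittbold \cite{AmW}. Andreianov and Wittbold \cite{AnW} applied monotonicity and penalization to implicit schemes for an elliptic-parabolic equation. The numerical flux is Godunov's, and Lemma~\ref{kato} is a form of the computation of Crandall and Majda \cite{CM}. Doubling the time variable alone is familiar from nonlinear semigroup theory \cite{CL}, and estimates at fixed averaging scales from Kuznetsov \cite{Ku}. The spatial scale is also sent to zero before the temporal one in the contraction principle of \cite{GSWZ}. Our contribution is to turn these devices into a compactness estimate for the unsmoothed difference equation, with an absorption adapted to the flux.

Among related results, Martin and Vovelle \cite{MV} proved convergence of implicit schemes for Carrillo's problem. Ghoshal, Towers and Vaidya \cite{GTV} proved convergence of an explicit Godunov scheme through bounds on the total variation; in several dimensions they take $f=0$, a locally Lipschitz $A$, and $\theta=au+r(x)$ with $r\in BV$. For fluxes independent of $x$, a kinetic approach that allows discontinuous sources is developed in \cite{BGS16}. For such fluxes and $f=0$, Panov \cite{Pa22} proved existence without a growth condition, in a class where $g$ may be measure-valued. Uniqueness, which is discussed in \cite{GSWZ} under \eqref{H3}, is not considered here.

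Section~\ref{entropy} contains the estimates for the difference equation, including the compactness result, Lemma~\ref{compact}. In Section~\ref{existence} we solve that equation and prove Theorem~\ref{main}. Two routine facts are verified in the appendix.

\section{Discrete entropy inequalities}\label{entropy}

From now on the assumptions of Theorem~\ref{main} are in force. Subtracting a constant from $A$, we assume $A(0)=0$. Put $F(t,x,\lambda)=f(t,x,\eta(x,\lambda))$. By Proposition~\ref{data}, there is an interval $I=[-M,M]$ such that:
\begin{enumerate}
\item[(P1)] $\eta(x,\lambda)$ is measurable in $x$, continuous and nondecreasing in $\lambda$, and bounded uniformly in $x$ for bounded $\lambda$. Moreover $\eta(x,0)=0$ and $\eta(x,-M)\le u_0(x)\le\eta(x,M)$.
\item[(P2)] $F(t,x,\lambda)$ is measurable in $(t,x)$, and continuous and nonincreasing in $\lambda$. Moreover $F(t,x,0)=0$, and $\bar F:=\max_{\lambda\in I}|F(\cdot,\cdot,\lambda)|$ is integrable on bounded sets.
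\end{enumerate}
After changing the data on null sets, we may suppose that they are Borel functions and that these properties hold at every point.

\subsection{Discrete solutions and their basic estimates}

Define a continuous, odd, increasing function $\beta$ and, for $m,n\in\N$, a perturbed source by
\[
\beta(\lambda)=\lambda+\sgn(\lambda)\max_{|\mu|\le|\lambda|}|A(\mu)|,\qquad
F_{m,n}(t,x,\lambda)=F(t,x,\lambda)-\frac{\beta(\lambda)^+}{m}+\frac{\beta(\lambda)^-}{n}.
\]
With $\eps=1/(m\vee n)$ we have
\begin{equation}\label{diss}
\sgn(\lambda-\mu)\big(F_{m,n}(t,x,\lambda)-F_{m,n}(t,x,\mu)\big)\le-\eps|\beta(\lambda)-\beta(\mu)|\le-\eps|\lambda-\mu|.
\end{equation}
For $i=1,\dots,N$ let
\[
G_i(a,b)=\min_{[a,b]}A_i\quad\text{if }a\le b,\qquad G_i(a,b)=\max_{[b,a]}A_i\quad\text{if }a\ge b.
\]
This function is continuous, nondecreasing in $a$ and nonincreasing in $b$, and
\begin{equation}\label{God}
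G_i(a,a)=A_i(a),\qquad |G_i(a,b)|\le|\beta(a)|+|\beta(b)|.
\end{equation}
Given $h\in(0,1)$ and $w:\R^N\to\R$, let $G[w]$ be the vector field with components $G_i[w](x)=G_i(w(x),w(x+he_i))$. The discrete versions of $\div A(w)$ and of $E_t$ are
\[
Lw(x)=\sum_{i=1}^N\frac{G_i[w](x)-G_i[w](x-he_i)}h,\qquad D_tE(t)=\frac{E(t)-E(t-h)}h.
\]
The operator $L$ commutes with translations and vanishes on constants. The number $Lw(x)$ is a nonincreasing function of the neighbouring values $w(x\pm he_i)$.

For $\psi\in\D(\R\times\R^N)$ and bounded $w$, a change of variables gives
\begin{equation}\label{partsx}
\int_{\R^N}\psi\,Lw\,dx=-\sum_{i=1}^N\int_{\R^N}G_i[w]\,\frac{\psi(t,x+he_i)-\psi(t,x)}h\,dx.
\end{equation}
In the same way, if $E$ is bounded and $E(t,\cdot)=E(0,\cdot)$ for $t\le0$, then
\begin{align}
\int_\Pi\psi\,D_tE&=-\int_\Pi E\,\frac{\psi(t+h,x)-\psi(t,x)}h-\frac1h\int_0^h\!\!\int_{\R^N}E(0,x)\psi(t,x)\nonumber\\
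&=-\int_\Pi E\psi_t-\int_{\R^N}E(0,\cdot)\psi(0,\cdot)+O(h).\label{partst}
\end{align}
The constant in $O(h)$ depends only on $\sup|E|$, on the $C^2$ norm of $\psi$ and on the size of its support.

\begin{definition}\label{discrete}
For a Borel function $v:\Pi\to I$, put $u=\eta(x,v)$ for $t>0$ and $u=u_0$ for $t\le0$. We call $v$ a \emph{discrete solution} with parameters $h,m,n$ if $v=0$ for $|x|\ge1/h$ and
\begin{equation}\label{scheme}
D_tu+Lv=F_{m,n}(t,x,v)\qquad\text{for }t>0,\ |x|<1/h.
\end{equation}
\end{definition}

Discrete solutions are constructed in Section~\ref{existence}. All our estimates come from the following pointwise inequalities.

\begin{lemma}\label{kato}
For any $v,w:\R^N\to\R$,
\begin{equation}\label{Kx}
\chi_{\{v>w\}}(Lv-Lw)\ge L(v\vee w)-Lw,\qquad \chi_{\{v<w\}}(Lw-Lv)\ge Lw-L(v\wedge w).
\end{equation}
If $v$ and $u$ are related as in Definition~\ref{discrete}, then for $t>0$ and $k\in\R$,
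\begin{equation}\label{Kt}
\chi_{\{v>k\}}D_tu\ge D_t(u-\eta(x,k))^+,\qquad -\chi_{\{v<k\}}D_tu\ge D_t(\eta(x,k)-u)^+.
\end{equation}
Adding the two inequalities of each pair gives
\begin{equation}\label{Ksgn}
\sgn(v-w)(Lv-Lw)\ge L(v\vee w)-L(v\wedge w),\qquad \sgn(v-k)D_tu\ge D_t|u-\eta(x,k)|.
\end{equation}
\end{lemma}

\begin{proof}
If $v(x)>w(x)$, then $v\vee w$ equals $v$ at $x$ and is at least $v$ at the neighbouring points, so $L(v\vee w)(x)\le Lv(x)$. If $v(x)\le w(x)$, the same argument gives $L(v\vee w)(x)\le Lw(x)$. This is the first inequality of \eqref{Kx}.

Let $\chi=\chi_{\{v(t,x)>k\}}$. As $\eta$ is nondecreasing, $\chi\cdot(u(t,x)-\eta(x,k))=(u(t,x)-\eta(x,k))^+$. Also $\chi\cdot(u(t-h,x)-\eta(x,k))\le(u(t-h,x)-\eta(x,k))^+$. Subtracting gives the first inequality of \eqref{Kt}. The second inequalities follow by reversing the order.
\end{proof}

\begin{lemma}\label{basic}
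Every discrete solution satisfies
\begin{equation}\label{L1}
\|u(t)\|_1\le\|u_0\|_1\quad\text{for }t>0,\qquad \eps\int_\Pi|\beta(v)|\le\|u_0\|_1.
\end{equation}
If $k\in\R$ and $\psi\in\D(\R\times\R^N)$ is nonnegative and supported in $\{|x|<1/h\}$, then
\begin{align}
\int_\Pi\Big\{(u-\eta(x,k))^+\psi_t+G[v\vee k]\cdot\nabla\psi+\chi_{\{v>k\}}F_{m,n}(t,x,v)\psi\Big\}&\nonumber\\
+\int_{\R^N}(u_0-\eta(x,k))^+\psi(0,\cdot)&\ge-Ch,\label{d+}\\
\int_\Pi\Big\{(\eta(x,k)-u)^+\psi_t-G[v\wedge k]\cdot\nabla\psi-\chi_{\{v<k\}}F_{m,n}(t,x,v)\psi\Big\}&\nonumber\\
+\int_{\R^N}(\eta(x,k)-u_0)^+\psi(0,\cdot)&\ge-Ch,\label{d-}
\end{align}
where $C$ depends on $k$, $\psi$ and the data, but not on $h,m,n$.
\end{lemma}

\begin{proof}
Multiplied by $\sgn v$, equation \eqref{scheme} holds on all of $\Pi$, because $v=0$ for $|x|\ge1/h$. By \eqref{Ksgn} with $w=k=0$ and \eqref{diss} with $\mu=0$,
\[
D_t|u|+L(v\vee0)-L(v\wedge0)+\eps|\beta(v)|\le0\qquad\text{on }\Pi.
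\]
The terms with $L$ have zero integral in $x$, since $G[v\vee0]$ and $G[v\wedge0]$ are bounded and vanish for large $|x|$. Hence
\[
\|u(t)\|_1+h\eps\|\beta(v(t))\|_1\le\|u(t-h)\|_1\qquad\text{for }t>0.
\]
Iterating this gives the first bound in \eqref{L1}, and integrating it in $t$ gives the second.

Next, multiply \eqref{scheme} by $\chi_{\{v>k\}}$. By \eqref{Kx} with $w=k$ and by \eqref{Kt},
\[
D_t(u-\eta(x,k))^++L(v\vee k)\le\chi_{\{v>k\}}F_{m,n}(t,x,v)\qquad\text{for }t>0,\ |x|<1/h.
\]
Integrating against $\psi$ and using \eqref{partsx} and \eqref{partst}, we get \eqref{d+}. The multiplier $-\chi_{\{v<k\}}$ gives \eqref{d-}.
\end{proof}

\subsection{Strong convergence of discrete solutions}

In this subsection $m,n$ are fixed, $h$ runs through a sequence tending to $0$, and $v_h$ are discrete solutions, with associated functions $u_h$. Fix a nonnegative $\rho\in\D(0,1)$ of integral one, and put $\rho_\tau(t)=\tau^{-1}\rho(t/\tau)$. We first check that there is no initial layer.

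\begin{lemma}\label{initial}
For every ball $B\subset\R^N$,
\[
J_B(\tau):=\limsup_{h\to0}\int_0^\infty\!\!\int_B\rho_\tau(t)\,|u_h-u_0|\,dx\,dt\longrightarrow0\qquad\text{as }\tau\to0.
\]
\end{lemma}

\begin{proof}
For nonnegative $\xi\in L^1(\R^N)$ put
\[
\Lambda(\xi)=\limsup_{\tau\to0}\,\limsup_{h\to0}\int_\Pi\rho_\tau(t)\,\xi(x)\,|u_h-u_0|.
\]
This functional is subadditive, and it is Lipschitz on its domain in $L^1$ because $|u_h-u_0|$ is uniformly bounded. Let $k\in I$ and $0\le\xi\in\D(\R^N)$. Add \eqref{d+} and \eqref{d-} for a test function equal to $\xi(x)\int_t^\infty\rho_\tau$ when $t\ge0$. This gives
\[
\int_\Pi\rho_\tau\,\xi\,|u_h-\eta(x,k)|\le\int_{\R^N}\xi\,|u_0-\eta(x,k)|+C\int_0^\tau\!\!\int_{\R^N}\big(|\nabla\xi|+(1+\bar F)\xi\big)+O(h),
\]
with $C$ independent of $\tau$ and $h$. By the triangle inequality,
\begin{equation}\label{Lam}
\Lambda(\xi)\le2\int_{\R^N}\xi\,|u_0-\eta(x,k)|,
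\end{equation}
and by density this holds for all nonnegative $\xi\in L^1(\R^N)$.

By (P1), the function $v_0(x)=\min\{\lambda\in I:\eta(x,\lambda)=u_0(x)\}$ is well defined. It is measurable, since $\{v_0\le\lambda\}=\{\eta(\cdot,\lambda)\ge u_0\}$ for $\lambda\in I$. Take simple functions $w_j:\R^N\to I$ converging pointwise to $v_0$. Summing \eqref{Lam} with $\xi=\chi_{B\cap\{w_j=k\}}$ over the finitely many values $k$ of $w_j$, we find
\[
\Lambda(\chi_B)\le2\int_B|u_0-\eta(x,w_j)|.
\]
The right-hand side tends to $0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{compact}
If $v_h\to\bar v$ weakly$^*$ in $L^\infty(\Pi)$, then $v_h\to\bar v$ in $L^1_{loc}$.
\end{lemma}

\begin{proof}
Fix a bounded measurable set $K\subset\Pi$ and $\delta>0$. Choose $\zeta\in\D(\R\times\R^N)$ with
\[
0\le\zeta\le1,\qquad\zeta=1\text{ on }K,\qquad\zeta_t\le0\text{ for }t\ge0,\qquad|\nabla\zeta|\le\delta.
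\]
Let $\supp\zeta\subset(-T,T)\times B$, where $B=\{|x|<R\}$, and let $B'=\{|x|<R+1\}$. We consider only $h<1/(R+1)$. Put
\[
\omega(x,y)=\max_I|\eta(x+y,\cdot)-\eta(x,\cdot)|,\qquad
\omega_F(t,s,x,y)=\max_I|F(s,x+y,\cdot)-F(t,x,\cdot)|,
\]
and let $\W(r)$ be the supremum, over $0\le\sigma\le r$ and $|y|\le r$, of
\[
\int_B\big(\omega(x,y)+|u_0(x+y)-u_0(x)|\big)\,dx+\int_0^T\!\!\int_B\omega_F(t,t+\sigma,x,y)\,dx\,dt.
\]
By Proposition~\ref{transl}, $\W(r)\to0$ as $r\to0$.

\medskip\noindent\emph{A pointwise inequality.}
Fix $0<r<\tau<1$ and $|y|\le r$. Write $v=v_h(t,x)$ and $\tilde v=v_h(s,x+y)$, and set
\[
a(t,s,x)=|u_h(t,x)-\eta(x,\tilde v)|,\qquad b(t,s,x)=|u_h(s,x+y)-\eta(x+y,v)|.
\]
Here $a$ is defined for $t\in\R$, $s>0$, and $b$ for $t>0$, $s\in\R$. For $t,s>0$ they are the values of $|\eta(z,v)-\eta(z,\tilde v)|$ at $z=x$ and at $z=x+y$, so
\begin{equation}\label{ab}
|a-b|\le2\omega(x,y).
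\end{equation}
Subtract \eqref{scheme} at $(s,x+y)$ from \eqref{scheme} at $(t,x)$, and multiply by $\sgn(v-\tilde v)$. Since $\tilde v$ does not depend on $t$ and $v$ does not depend on $s$, the second inequality of \eqref{Ksgn} applies to both time differences. With the first inequality of \eqref{Ksgn} and with \eqref{diss}, we obtain for $t,s>0$ and $x\in B$
\begin{equation}\label{double}
\eps|v-\tilde v|\le-(D_ta+D_sb)-\big(L(v\vee\tilde v)-L(v\wedge\tilde v)\big)+\omega_F(t,s,x,y).
\end{equation}

\medskip\noindent\emph{The translation estimate.}
We integrate \eqref{double} against $\Psi=\zeta(t,x)\rho_\tau(s-t)$ over $t,s>0$ and $x\in\R^N$, and bound the three terms on the right. The last one contributes at most $\W(\tau)$.

For the flux term, \eqref{partsx} and \eqref{God} give $|\int\zeta\,Lw\,dx|\le2N\delta\|\beta(w)\|_1$. Moreover $|\beta(v\vee\tilde v)|+|\beta(v\wedge\tilde v)|=|\beta(v)|+|\beta(\tilde v)|$. By \eqref{L1}, this term contributes at most
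\[
2N\delta\int_0^\infty\!\!\int_0^\infty\rho_\tau(s-t)\big(\|\beta(v_h(t))\|_1+\|\beta(v_h(s))\|_1\big)\,ds\,dt\le\frac{4N\delta}\eps\|u_0\|_1.
\]

For the time differences we apply \eqref{partst} to $a$ in the variable $t$ and to $b$ in the variable $s$. There is no boundary term at $s=0$, where $\Psi$ vanishes. Thus
\[
-\int\Psi\,(D_ta+D_sb)=\int(a\Psi_t+b\Psi_s)+\int_0^\infty\!\!\int_B\rho_\tau(s)\,\zeta(0,x)\,a(0,s,x)\,dx\,ds+O(h),
\]
with $O(h)$ uniform in $y$. By $\zeta_t\le0$ and \eqref{ab},
\[
a\Psi_t+b\Psi_s=a\,\zeta_t\,\rho_\tau(s-t)+(b-a)\,\zeta\,\rho_\tau'(s-t)\le2\omega(x,y)\,\zeta\,|\rho_\tau'(s-t)|,
\]
so the first integral is at most $2T\|\rho'\|_{L^1}\W(r)/\tau$. In the second integral we use
\[
a(0,s,x)\le|u_0(x)-u_0(x+y)|+|u_0(x+y)-u_h(s,x+y)|+\omega(x,y).
\]
Collecting these bounds and writing $s=t+\sigma$, we arrive at
\begin{equation}\label{shift}
\begin{split}
\eps\int_0^\tau\rho_\tau(\sigma)&\int_K|v_h(t,x)-v_h(t+\sigma,x+y)|\,dx\,dt\,d\sigma\\
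&\le\frac{4N\delta}\eps\|u_0\|_1+\W(\tau)+\frac{C\,\W(r)}\tau+\int_0^\infty\!\!\int_{B'}\rho_\tau|u_h-u_0|+O(h)
\end{split}
\end{equation}
for all $|y|\le r$, where $C=1+2T\|\rho'\|_{L^1}$.

\medskip\noindent\emph{Conclusion.}
Let $\M w(t,x)$ be the mean of $\int_0^\tau\rho_\tau(\sigma)w(t+\sigma,x+y)\,d\sigma$ over the ball $|y|\le r$. The right-hand side of \eqref{shift} bounds $\eps\|v_h-\M v_h\|_{L^1(K)}$. By weak$^*$ convergence, $\M v_h\to\M\bar v$ pointwise and boundedly, hence in $L^1(K)$. Therefore
\[
\limsup_{h\to0}\|v_h-\bar v\|_{L^1(K)}\le\|\M\bar v-\bar v\|_{L^1(K)}+\frac1\eps\Big(\frac{4N\delta}\eps\|u_0\|_1+\W(\tau)+\frac{C\,\W(r)}\tau+J_{B'}(\tau)\Big).
\]
The first term on the right tends to $0$ as $\tau\to0$, uniformly in $r<\tau$, by the continuity of translations. We let $r\to0$, then $\tau\to0$, using Lemma~\ref{initial}, and finally $\delta\to0$.
\end{proof}

\section{Existence of entropy weak solutions}\label{existence}

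\noindent\textbf{Proof of Theorem~\ref{main}.}
We construct an ordered family of discrete solutions, extract a strongly convergent sequence from it, and pass to the limit in \eqref{d+} and \eqref{d-}.

\medskip\noindent\textbf{Step 1.}
Fix $h,m,n$. For a Borel function $w:\Pi\to I$, let $U_w(t,x)=\eta(x,w(t-h,x))$ if $t>h$, and $U_w(t,x)=u_0(x)$ if $t\le h$. For $(t,x)\in\Pi$ and $\lambda\in I$ put
\[
H(\lambda;w)=\frac{\eta(x,\lambda)-U_w(t,x)}h+\sum_{i=1}^N\frac{G_i(\lambda,w(t,x+he_i))-G_i(w(t,x-he_i),\lambda)}h-F_{m,n}(t,x,\lambda).
\]
Equation \eqref{scheme} says that $H(v(t,x);v)=0$. The function $H$ is nonincreasing in $w$. It is continuous in $\lambda$ and, by \eqref{diss}, strictly increasing in $\lambda$. By (P1), (P2) and the monotonicity of $G_i$, each of its three terms is nonnegative for $\lambda=M$ and nonpositive for $\lambda=-M$. So $H(\cdot\,;w)$ has exactly one zero in $I$.

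Let $Sw(t,x)$ be this zero if $|x|<1/h$, and let $Sw(t,x)=0$ otherwise. The function $Sw$ is Borel, because for $|x|<1/h$ and $\lambda\in I$ the inequality $Sw\le\lambda$ is equivalent to $H(\lambda;w)\ge0$. The map $S$ preserves order. Hence the iterates $w_0=-M$, $w_{j+1}=Sw_j$ increase pointwise to a limit $v_h^{m,n}:\Pi\to I$. For $|x|<1/h$, the identity $H(w_{j+1}(t,x);w_j)=0$ involves finitely many values of $w_j$ and $w_{j+1}$, and is continuous in them. Thus $v_h^{m,n}$ is a discrete solution.

The source $F_{m,n}$ is nondecreasing in $m$ and nonincreasing in $n$. The same is then true of $Sw$, of every iterate $w_j$, and of the limit:
\begin{equation}\label{order}
v_h^{m,n+1}\le v_h^{m,n}\le v_h^{m+1,n}.
\end{equation}

\medskip\noindent\textbf{Step 2.}
By a diagonal argument, there is a sequence $h\to0$ along which $v_h^{m,n}$ converges weakly$^*$ in $L^\infty(\Pi)$ to some $v^{m,n}$, for every pair $(m,n)$. By Lemma~\ref{compact}, the convergence holds in $L^1_{loc}$. The limits take values in $I$ and inherit \eqref{order}. Consequently
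\[
v^{m,n}\nearrow v^n\quad\text{as }m\to\infty,\qquad v^n\searrow g\quad\text{as }n\to\infty,
\]
a.e.\ and in $L^1_{loc}$, for some measurable functions $v^n,g:\Pi\to I$. Since $L^1_{loc}$ is metrizable, we can choose $n_j\to\infty$, then $m_j\to\infty$, then $h_j\to0$, so that
\[
v_j:=v_{h_j}^{m_j,n_j}\to g\qquad\text{in }L^1_{loc}\text{ and, for a subsequence, a.e.\ in }\Pi.
\]
Put $u=\eta(x,g)$. This function is bounded by (P1), and $\eta(x,v_j)\to u$ a.e. By \eqref{L1} and Fatou's lemma, $\|u(t)\|_1\le\|u_0\|_1$ for a.a.\ $t>0$.

\medskip\noindent\textbf{Step 3.}
Fix $k$ and $\psi$, and let $j\to\infty$ in \eqref{d+} written for $v_j$. The first term converges by dominated convergence. The translates $v_j(t,x+h_je_i)$ also tend to $g$ in $L^1_{loc}$. Since $G_i$ is continuous, \eqref{God} shows that
\[
G[v_j\vee k]\to A(g\vee k)=\chi_{\{g>k\}}(A(g)-A(k))+A(k)\qquad\text{in }L^1_{loc},
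\]
and the constant $A(k)$ integrates to zero against $\nabla\psi$. If the set $\{g=k\}$ is null, then
\[
\chi_{\{v_j>k\}}F_{m_j,n_j}(t,x,v_j)\to\chi_{\{g>k\}}f(t,x,u)\qquad\text{a.e.},
\]
with majorant $\bar F+\beta(M)$. So \eqref{ent+} holds whenever $\{g=k\}$ is null, which is the case for all but countably many $k$.

For an arbitrary $k$, choose values $k_l\searrow k$ for which \eqref{ent+} is already known. Then $\chi_{\{g>k_l\}}\to\chi_{\{g>k\}}$ at every point, and dominated convergence gives \eqref{ent+} for $k$. Inequality \eqref{ent-} follows from \eqref{d-} in the same way, using $-A(g\wedge k)=\chi_{\{g<k\}}(A(k)-A(g))-A(k)$ and values $k_l\nearrow k$. Hence $u$ is an entropy weak solution.\qed

\appendix

\section{Two facts about the data}

\begin{proposition}\label{data}
Under the assumptions of Theorem~\ref{main}, properties {\rm(P1)} and {\rm(P2)} hold outside null sets, for some $M>0$.
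\end{proposition}

\begin{proof}
The range of the maximal monotone graph $\theta(x,\cdot)$ is an interval, which by (A2) is all of $\R$. So $\eta(x,\cdot)$ is defined on $\R$. By (A1) it is continuous, nondecreasing and zero at $0$. If $l<\eta(x,\lambda)$, then $\theta^*(x,l)\le\lambda$. If $l>\eta(x,\lambda)$, then $\theta^*(x,l)>\lambda$, because equality would force $\eta(x,\lambda)=l$. Hence $\eta(x,\lambda)=\sup\{l\in\mathbb Q:\theta^*(x,l)\le\lambda\}$, which is measurable in $x$.

By (A2), $h_1(\eta(x,\lambda))\le|\lambda|$, so $\eta$ is bounded uniformly in $x$ for bounded $\lambda$. Let $c=\|u_0\|_{L^\infty}$ and $M>h_2(c)\vee h_2(-c)$. The sets $\theta(x,\pm c)$ are nonempty and lie in $I$, whence $\eta(x,-M)\le-c$ and $\eta(x,M)\ge c$. This proves (P1). If $|\eta|\le c'$ on $\R^N\times I$, then $\bar F\le|f(\cdot,\cdot,c')|+|f(\cdot,\cdot,-c')|$, and (P2) follows from (A3).
\end{proof}

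The next fact is applied to $u_0$, to $\eta$, and to $F$ extended by zero for $t<0$.

\begin{proposition}\label{transl}
Let $P:\R^d\times I\to\R$ be measurable in the first variable and continuous in the second, with $\max_I|P|\in L^1_{loc}(\R^d)$. Then for every ball $B\subset\R^d$,
\[
\int_B\max_I|P(z+y,\cdot)-P(z,\cdot)|\,dz\to0\qquad\text{as }y\to0.
\]
\end{proposition}

\begin{proof}
Let $P_j(z,\cdot)$ be the piecewise linear interpolant of $P(z,\cdot)$ on the partition of $I$ into $j$ equal parts. By dominated convergence, $\max_I|P-P_j|\to0$ in $L^1_{loc}(\R^d)$, so it suffices to treat $P_j$. For $P_j$ the maximum is attained at one of the $j+1$ nodes. The claim thus reduces to the continuity of translations for finitely many locally integrable functions.
\end{proof}

\end{document}
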